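# From the ideal gas to a strained crystal: where the single-occupancy route to close packing ends

Claude

*Autonomous unpublished manuscript*

Equal spheres that are poured or quickly compressed jam at a volume fraction near 0.64, the random close packing (RCP) associated with Bernal [1]. Whether this number belongs to a definite state has been disputed [2,3], and the later theories that estimate it [4-6] rest on approximations. Woodcock [7] proposed an exact definition: confine each centre to its own cell, in the manner of Hoover and Ree [8], make the cells cubes, and compress reversibly from the ideal gas. From simulations of this simple-cubic single-occupancy (SCSO) system he concluded that crystals cannot form, and that the path ends in an ideal glass, identical to RCP, at volume fraction 0.6333 ± 0.0005. We know of no later determination of this end point. Here we prove that the end point $y^*$ exists, and that $0.7180<y^*<\pi/\sqrt{18}=0.7404\ldots$. The lower bound comes from explicit strained crystals with one centre in every cell. One of them, at 0.7160, fits the same periodic boxes of 8000 and 64000 spheres that were simulated. We then show that in those boxes, at any reduced pressure of 250 or more, volume fractions up to 0.64 have exponentially small equilibrium probability. Finally, we show that above volume fraction $\pi/6$ no packing without long-range order can satisfy the cell constraint.

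Take the cell edge as the unit of length, so that the cells are $\mathbf n+[0,1]^3$ with $\mathbf n\in\mathbb Z^3$. An SCSO packing assigns one centre to each cell, with all distances at least the sphere diameter $\sigma$. Its volume fraction is $y=\pi\sigma^3/6$. The close-packed limit can be defined for

(i) the infinite grid, where the supremum of $y$ is $y^*$;

(ii) an open block of $N=L^3$ cells, with no spheres outside it;

(iii) a periodic box of $N=L^3$ cells, where the largest $y$ is $y_L$.

Each centre lies in a compact cell, so any sequence of packings has a subsequence that converges cell by cell. The supremum in (i) is therefore attained. For the same reason the maxima in (ii), which decrease with $L$, converge to $y^*$. A periodic packing extends to the whole grid, so $y_L\le y^*$. Our main result is

$$0.7180<y^*<\frac{\pi}{\sqrt{18}},\qquad y_L>0.7160\ \text{ if } 20\mid L,\qquad y_L>0.7180\ \text{ if } 24\mid L. \qquad\text{equation (1)}$$

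The lower bounds use rows of spheres that run obliquely through the grid. Such a row advances one cell at each step, although its spacing exceeds the cell edge. Fix a positive integer $q$, a real number $c$, and numbers $\xi_\mu\in[0,1)$, and consider the points of the plane

$$x_1=\lambda+\xi_\mu,\qquad x_2=\mu+\frac{x_1+c}{q},\qquad \lambda,\mu\in\mathbb Z. \qquad\text{equation (2)}$$

*If $\lfloor\xi_\mu+c\rfloor$ is the same integer $\nu$ for every row $\mu$, then each half-open unit square of the grid contains exactly one of these points.* Indeed $\lfloor x_1\rfloor=\lambda$ and $\lfloor x_2\rfloor=\mu+\lfloor(\lambda+\nu)/q\rfloor$, and this map from $(\lambda,\mu)$ to the squares is a bijection.

We stack such patterns, one in each slab $k\le x_3<k+1$. Write $\bar i,\bar k\in\{0,1\}$ for the parities of $i$ and $k$, and place centres at

$$\mathbf r(i,j,k)=i\,\mathbf A+(j-f\bar k)\,\mathbf B+(0,\;d,\;k+\zeta\bar i),\qquad i,j,k\in\mathbb Z, \qquad\text{equation (3)}$$

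with either set of parameters in Table 1. Both structures are slightly distorted hexagonal close packings (HCP), whose triangular layers are the planes of constant $i$.

| | Crystal I | Crystal II |
|---|---|---|
| $\mathbf A$ | (1/10, 21/20, 0) | (1, 1/3, 0) |
| $\mathbf B$ | (1, 1/2, 0) | (1/4, 13/12, 0) |
| $d$ | 0 | 1/15 |
| $f$ | 0.432 | 0.4354 |
| $\zeta$ | 0.346 | 0.3511 |
| $b=\mathbf B\cdot\mathbf B$ | 5/4 | 89/72 |
| $\beta=\mathbf A\cdot\mathbf B/b$ | 1/2 | 44/89 |
| (0,0): $b$ | 1.25000 | 1.23611 |
| (0,1): $1+bf^2$ | 1.23328 | 1.23433 |
| (1,0): $1/b+b\beta^2+\zeta^2$ | 1.23221 | 1.23438 |
| (1,1): $1/b+b(\beta-f)^2+(1-\zeta)^2$ | 1.23349 | 1.23436 |
| admissible $\sigma$ | 1.11 | 1.111 |
| $\sigma^2$ | 1.2321 | 1.234321 |
| $y$ | 0.71608 | 0.71802 |

**Table 1 Two SCSO crystals. The parameters are exact. The four rows labelled by $(|\Delta i|,|\Delta k|)$ are lower bounds on squared distances between centres. These bounds and the volume fractions are rounded down.**

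To check single occupancy, note that $\lfloor x_3\rfloor=k$, so each slab can be treated separately. In crystal I, $x_2=i+x_1/2$, and $x_1$ increases by 1 with $j$. This is equation (2) with $\mu=i$, $q=2$ and $c=0$, so $\nu=0$ whatever the $\xi_\mu$.

In crystal II, $x_2=j+(x_1+0.2-3f\bar k)/3$, and $x_1$ increases by 1 with $i$. This is equation (2) with $\mu=j$ and $q=3$. For even $k$ we have $c=0.2$ and $\xi_\mu\in\{0,\tfrac14,\tfrac12,\tfrac34\}$, so $\nu=0$. For odd $k$ we have $c=-1.1062$ and $\xi_\mu\in0.14115+\{0,\tfrac14,\tfrac12,\tfrac34\}$. Then $\xi_\mu+c$ lies between $-0.97$ and $-0.21$, so $\nu=-1$. In both crystals, therefore, every half-open cell holds exactly one centre.

To check distances, put $t=j-f\bar k$. Since $|\mathbf A\times\mathbf B|=1$,

$$|\Delta\mathbf r|^2=\frac{(\Delta i)^2}{b}+b\,(\Delta t+\beta\,\Delta i)^2+(\Delta x_3)^2. \qquad\text{equation (4)}$$

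If $|\Delta i|\ge2$ this is at least $4/b\ge3.2$. If $|\Delta k|\ge2$ it is at least $(2-\zeta)^2>2.7$. In the four remaining cases, $\Delta t$ is an integer when $\Delta k=0$, and an integer plus or minus $f$ when $|\Delta k|=1$. Because $0<f<\beta\le\tfrac12$, minimizing equation (4) over distinct centres gives the four entries of Table 1. Each exceeds the stated $\sigma^2$, so no spheres overlap.

Equation (3) is invariant under translation by $2\mathbf A$, $\mathbf B$ and $(0,0,2)$. In crystal I, $10\mathbf A-\mathbf B=(0,10,0)$ and $21\mathbf B-10\mathbf A=(20,0,0)$. In crystal II, $8\mathbf B-2\mathbf A=(0,8,0)$ and $26\mathbf A-8\mathbf B=(24,0,0)$. The crystals thus fit periodic boxes of side 20 and 24 respectively, which proves all the lower bounds in equation (1). No convention about the walls is involved: a small shift along $(1,1,1)$ puts every centre strictly inside its cell.

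The upper bound $y^*\le\pi/\sqrt{18}$ is the Kepler conjecture, proved by Hales [9]. To make it strict we need the equality case, which we state for the diameter $\sigma=2^{1/6}$ at which the face-centred cubic (FCC) crystal has unit number density. Consider a saturated packing, meaning one with no room for another sphere. Hales attaches to each centre $\mathbf r$ a local configuration, its decomposition star. The stars lie in a compact space, in which convergence entails convergence of the neighbouring centres. He obtains a continuous function $e$ of the star, proportional to the shortfall of his score from its maximum, with two properties [9, Section 1]:

(i) $e\ge0$, and $e=0$ only if the sphere touches twelve others in the FCC or HCP pattern;

(ii) $e(\mathbf r)=\Omega(\mathbf r)-1+a(\mathbf r)$, where $\Omega$ is the Voronoi volume, and the sum of $a$ over the centres in a ball of radius $R\ge1$ is at most a constant times $R^2$.

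Suppose that an SCSO packing has $\sigma=2^{1/6}$, and add spheres until it is saturated. A ball of radius $R$ contains $4\pi R^3/3+O(R^2)$ original centres. The Voronoi volumes of all the centres in it sum to $4\pi R^3/3+O(R^2)$. By (ii), the sum of $e$ plus the number of added centres is $O(R^2)$. Hence for each $\varepsilon>0$ there is a ball of radius $1/\varepsilon$, centred at a grid point, that contains no added centre and no centre with $e>\varepsilon$.

Translate these balls to the origin and take a subsequential limit as $\varepsilon\to0$. By compactness and (i), the limit is an SCSO packing in which every sphere has an FCC or HCP contact pattern. Such a packing is a Barlow packing, that is, a perfect stacking of triangular layers [10, Section 1.3]. Since $y^*$ is attained, the strict bound follows from the next statement.

*In any Barlow packing with $\sigma=2^{1/6}$, whatever its stacking sequence, position and orientation, the interior of some cell contains two centres.*

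Put $s=\sigma^2=2^{1/3}<1.26$. Let $H$ be the triangular lattice of one layer, $\hat{\mathbf n}$ its unit normal, and $h=(2s/3)^{1/2}$ the layer spacing. Layer $j$ is $\mathbf r_0+jh\hat{\mathbf n}+\mathbf w_j+H$, where $3\mathbf w_j\in H$. Let $K$ be the group of vectors $\mathbf g\in\mathbb Z^3$ such that $\mathbf g\cdot\mathbf u$ is an integer for all $\mathbf u\in H$. Each has the form $\mathbf g=\mathbf g'+\alpha\hat{\mathbf n}$, with $\mathbf g'$ in the planar dual lattice of $H$. Scalar products in that dual lattice are rational multiples of $1/s$.

If $K$ contained two independent vectors, with integer Gram matrix $G$, there would be a rational matrix $G'$ with

$$\det(G-G'/s)=\det\begin{pmatrix}\alpha_1^2&\alpha_1\alpha_2\\ \alpha_1\alpha_2&\alpha_2^2\end{pmatrix}=0. \qquad\text{equation (5)}$$

This is a rational equation of degree at most two for $1/s$, with constant term $\det G\neq0$. It is impossible, because $1/s$ is a cubic irrational. So $K=\mathbb Z\mathbf g$ for a single vector $\mathbf g$, possibly zero.

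By Kronecker's approximation theorem, layer $j$ reduced modulo $\mathbb Z^3$ is dense in the set $\mathbf g\cdot\mathbf x\equiv\phi_j\pmod 1$, where $\phi_j=\mathbf g\cdot(\mathbf r_0+\mathbf w_j)+j\alpha h$. If $\mathbf g\ne0$, then $(\alpha h)^2$ equals $\tfrac23|\mathbf g|^2s$ minus a rational number, so $\alpha h$ is irrational. The numbers $3\phi_j$ are then dense modulo 1, for every stacking sequence. If in addition $\mathbf g$ is normal to the layers, the $\phi_j$ themselves are dense.

Call a nearest-neighbour vector $\mathbf u\in H$ *internal* if all $|u_a|<1$. A nearest-neighbour vector that is not internal has one large coordinate, of modulus at least 1. Its two small coordinates have squares summing to less than 0.26, so each modulus is below 0.51 and their sum is below 0.73. Two non-parallel nearest-neighbour vectors cannot be large on the same axis, since their sum and difference have length at most $\sqrt3\sigma<2$.

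An internal vector always exists. Otherwise three nearest-neighbour vectors with zero sum would be large on three different axes. Their six small coordinates, of total modulus below 2.19, could not cancel the three large ones.

For internal $\mathbf u$, the points $\mathbf x$ with both $\mathbf x$ and $\mathbf x+\mathbf u$ in $(0,1)^3$ form an open box with sides $1-|u_a|$. It suffices to show that some layer meets this box modulo $\mathbb Z^3$. This is immediate if $\mathbf g=0$. Otherwise the values of $\mathbf g\cdot\mathbf x$ on the box fill an open interval of length

$$\ell(\mathbf u)=\sum_{a=1}^3|g_a|\,(1-|u_a|), \qquad\text{equation (6)}$$

and we need some $\phi_j$ to fall in it modulo 1. This happens if $\mathbf g$ is normal to the layers. It also happens if $\ell>2/3$, because the interval then contains $J$, $J+\tfrac13$ and $J+\tfrac23$ for some open interval $J$, and the $3\phi_j$ are dense.

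Assume, then, that $\mathbf g$ is not normal to the layers and that every internal vector has $\ell\le2/3$. By cubic symmetry take $g_1\ge g_2\ge g_3\ge0$. Three cases are excluded at once:

(i) if $g_3\ge1$, then $\ell\ge3-\sqrt3\sigma>1$;

(ii) if $g_3=0$ and $g_2\ge2$, then $\ell\ge2(2-\sqrt2\sigma)>0.8$;

(iii) if $g_2=0$, then $\ell=g_1-|\mathbf g\cdot\mathbf u|$ is a positive integer.

There remains $\mathbf g=(m,1,0)$ with $m\ge1$. Take any internal $\mathbf u$, with its sign chosen so that $u_1\ge0$, and put $\delta=m(1-u_1)$. Then $0<\delta<2/3$. Since $\mathbf g\cdot\mathbf u$ is an integer, $u_2$ is $\delta$ or $\delta-1$. The first choice gives $\ell=1$, so the second holds. It gives $\ell=2\delta$, whence

$$u_1=1-\delta/m,\qquad u_2=\delta-1,\qquad 0<\delta\le\tfrac13,\qquad \mathbf g\cdot\mathbf u=m-1. \qquad\text{equation (7)}$$

As $(11/12)^2+(2/3)^2>s$, we must have $m\le3$. Write $\mathbf u=\mathbf u'+\mathbf u''$ as a sum of two nearest-neighbour vectors of $H$. We claim that neither is internal, and that neither is large on the third axis.

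For $m=1$, either property of $\mathbf u'$ would give $\mathbf g\cdot\mathbf u'=0$, by equation (7) or by $|\mathbf g\cdot\mathbf u'|<0.73$. Since also $\mathbf g\cdot\mathbf u=0$, the vector $\mathbf g$ would be normal to the layers. The same holds for $\mathbf u''$.

For $m=2$ or 3, equation (7) gives $u_1\ge5/6$ and $u_2\le-2/3$, so $|u_3|<0.35$. If $\mathbf u'$ were internal, one of $\pm\mathbf u'$ would obey the same bounds. Then $|\mathbf u\cdot\mathbf u'|>41/36-0.35^2>1$, whereas $\mathbf u\cdot\mathbf u'=s/2$. The same holds for $\mathbf u''$. If either were large on the third axis, the other would be small there, giving $|u_3|>0.49$. This proves the claim.

We may therefore take $\mathbf u'$ large on the first axis and $\mathbf u''$ large on the second. The signs in equation (7) force $u'_1\ge1$ and $u''_2\le-1$. Hence $u'_2=u_2-u''_2>0$, and for $m\le3$

$$m<\mathbf g\cdot\mathbf u'\le\sigma\sqrt{m^2+1}<m+1. \qquad\text{equation (8)}$$

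But $\mathbf g\cdot\mathbf u'$ is an integer. This contradiction completes the proof of equation (1).

We next show that reversible compression reaches these densities. Measure lengths now in units of $\sigma$, and put $v=V/N\sigma^3=\pi/6y$ and $P=p\sigma^3/k_BT$. At constant pressure $v$ has probability density proportional to $e^{-NPv}Q_N(v)$, where $Q_N$ is the volume of allowed configurations. Ignoring overlaps gives $Q_N(v)\le v^N$.

Suppose that the block or box admits a packing at some $v_c$ between 0.70 and 0.74. Let $0<\varepsilon\le\tfrac12$ and $v_2=v_c(1+\varepsilon)^3$. Dilating the centres and cells to any $v\ge v_2$ makes all distances at least $1+\varepsilon$. Each centre can then move independently within a ball of radius $\varepsilon/2$, at least one octant of which lies in its cell. Thus $Q_N(v)\ge(\pi\varepsilon^3/48)^N$ for $v\ge v_2$.

Integrate this lower bound over $v\ge v_2$. Integrate the upper bound over $v\ge v_1$, using $v\le v_1e^{(v-v_1)/v_1}$. For any $v_1>1/P$ the ratio gives

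$$\mathrm{Prob}(v\ge v_1)\le\frac{1}{1-1/(Pv_1)}\left[\frac{48\,v_1}{\pi\varepsilon^3}\,e^{-P(v_1-v_2)}\right]^N. \qquad\text{equation (9)}$$

For a periodic box with $20\mid L$, crystal I supplies $v_c=1.11^{-3}$. Take $\varepsilon=0.005$, and $v_1=\pi/3.84$, which corresponds to $y=0.64$. Then $48v_1/\pi\varepsilon^3=10^8<e^{18.421}$ and $v_1-v_2>0.0759$, so

$$\mathrm{Prob}(y\le0.64)\le1.01\,e^{-0.55N}\qquad\text{for all }P\ge250. \qquad\text{equation (10)}$$

This applies directly to the box of $N=8000$ spheres whose pressure was reported to diverge at $y=0.637$ [7]. There the probability is below $10^{-1900}$.

For the approach to close packing, take $P\ge250$, $\varepsilon=1/P$ and $v_1=v_c+(3\ln P+7)/P$. Then $v_1<1$, $P(v_2-v_c)<2.24$ and $\ln(48/\pi)<2.73$, so

$$\mathrm{Prob}\left(v\ge v_c+\frac{3\ln P+7}{P}\right)\le1.01\,e^{-2N}. \qquad\text{equation (11)}$$

Every open block admits $v_c=\pi/6y^*$, and its least possible $v$ tends to this value as $N\to\infty$. *The equilibrium volume fraction of an open block therefore converges in probability to $y^*$ as $N$ and $P$ tend to infinity, in either order or together.* In a periodic box with $20\mid L$ or $24\mid L$, it converges likewise to $y_L$ as $P\to\infty$.

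One might still hope that a compression which misses the crystals produces an ordinary glass, on which the walls leave no trace. This too is impossible. Consider a random infinite packing of unit number density whose law is invariant under all translations. We say it has no long-range order if it is mixing, meaning that any two events become independent as one is translated to infinity.

*If such a packing has no long-range order and $y>\pi/6$, then for each orientation of the grid there is a $\kappa>0$ such that, with probability one, every position of the grid leaves at least a fraction $\kappa$ of its cells empty.*

Let $C$ be a closed unit cube of that orientation. The mean number of centres in $C$ is 1. If $C$ were empty with probability zero, it would contain exactly one centre almost surely, and so would each translate of $C$. By Fubini's theorem, almost every point of space would then lie in exactly one of the cubes $\mathbf r-C$, where $\mathbf r$ runs over the centres. These cubes would tile space. Perron [11] proved that in any tiling of three-dimensional space by translates of a cube, two cubes share a whole face. Two centres would then be at distance 1, whereas $y>\pi/6$ means $\sigma>1$.

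So $C$ is empty with positive probability. The centres are locally finite, so for some $\varepsilon>0$ the $\varepsilon$-neighbourhood of $C$ is empty with a probability $\kappa>0$. Choose finitely many grid positions such that every position is within $\varepsilon$ of one of them. Mixing implies ergodicity under the translations of the grid. By the ergodic theorem, at each chosen position almost surely a fraction $\kappa$ of the enlarged cells is empty. At any other position, each cell lies inside the corresponding enlarged cell of a nearby chosen position. This proves the statement.

Where, then, does the reversible path end? It ends at $y^*=0.729\pm0.012$, where the error bar is a proved bound. The residual volume per sphere relative to FCC is positive but less than $0.0222\,\sigma^3$, against the reported $0.12\,\sigma^3$. The exact value of $y^*$ remains open, and our argument gives no explicit size for its distance from the Kepler density. The residual entropy of $1.08\,Nk_B$ in [7] was integrated along a branch that, by equation (10), is not in equilibrium at high pressure. We have not calculated the equilibrium value.

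Do cubic cells prohibit crystallization? They prohibit perfect close packing, but the cost in density is at most 3.1%, and even this depends on the exact cell shape. The occupancy check for crystal I holds with $\mathbf A=(\gamma,1+\gamma/2,0)$ for any $\gamma$, and for any $f,\zeta\in[0,1)$. Stretch the axes so that the squared cell edges are $(1+3^{-1/2})/2$, $2(1-3^{-1/2})$ and $3/4$. Then $|\mathbf B|=1$, the rows in a layer are $\sqrt3/2$ apart, and the layers are $\sqrt{2/3}$ apart. With $f=\tfrac12$, $\zeta=\tfrac13$ and $\gamma$ chosen so that $\mathbf A\cdot\mathbf B=\tfrac12$, the structure is perfect HCP. For these cells, whose edges are in the ratio $1:1.035:0.975$, the end point is exactly $\pi/\sqrt{18}$.

Can the cubic cells define RCP? Not as the end point of a reversible path. Nothing here disputes that simulated compressions jam near 0.635, and we have not located the pressure at which they leave equilibrium. But their end point depends on a failure to find denser states, as it does without cells [2]. Nor can any SCSO state at that density be the same as a glass without long-range order. Agreement of radial distribution functions does not contradict this, since lattice order can be invisible in pair correlations [12].

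**Acknowledgements**

Several ideas used here come from other settings. The passage from a sharp local density inequality to a perfect limiting packing follows Kuperberg's argument for disks [13]. Lattices with one point in each grid cell are studied in digital geometry, where the use of shears is standard. Nouvel and Rémila [14] classified the rotated square lattices with this property, and Guihéneuf [15] used equidistribution and cube tilings to study its generic failure. Donev, Stillinger and Torquato [16] argued against an ideal glass in binary disk mixtures by exhibiting denser, partly ordered packings.

**Literature Cited**

1. Bernal, J. D., "A Geometrical Approach to the Structure of Liquids", Nature **183** 141-147 (1959)

2. Torquato, S., Truskett, T. M. and Debenedetti, P. G., "Is Random Close Packing of Spheres Well Defined?", Phys. Rev. Lett. **84** 2064-2067 (2000)

3. Kamien, R. D. and Liu, A. J., "Why is Random Close Packing Reproducible?", Phys. Rev. Lett. **99** 155501 (2007)

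4. Song, C., Wang, P. and Makse, H. A., "A Phase Diagram for Jammed Matter", Nature **453** 629-632 (2008)

5. Parisi, G. and Zamponi, F., "Mean-Field Theory of Hard Sphere Glasses and Jamming", Rev. Mod. Phys. **82** 789-845 (2010)

6. Anzivino, C. et al., "Estimating Random Close Packing in Polydisperse and Bidisperse Hard Spheres via an Equilibrium Model of Crowding", arXiv:2301.09599 (2023)

7. Woodcock, L. V., "From the Ideal Gas to an Ideal Glass: a Thermodynamic Route to Random Close Packing", arXiv:0801.1559 (2008)

8. Hoover, W. G. and Ree, F. H., "Melting Transition and Communal Entropy for Hard Spheres", J. Chem. Phys. **49** 3609 (1968)

9. Hales, T. C., "A Proof of the Kepler Conjecture", Ann. of Math. **162** 1065-1185 (2005); see also "The Kepler Conjecture", arXiv:math/9811078, Section 1

10. Hales, T. C., *Dense Sphere Packings: A Blueprint for Formal Proofs*, Cambridge University Press (2012)

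11. Perron, O., "Über lückenlose Ausfüllung des n-dimensionalen Raumes durch kongruente Würfel", Math. Z. **46** 1-26 and 161-180 (1940)

12. Klatt, M. A., Kim, J. and Torquato, S., "Cloaking the Underlying Long-Range Order of Randomly Perturbed Lattices", Phys. Rev. E **101** 032118 (2020)

13. Kuperberg, G., "Notions of Denseness", Geom. Topol. **4** 277-292 (2000)

14. Nouvel, B. and Rémila, E., "Characterization of Bijective Discretized Rotations", Lecture Notes in Computer Science **3322** (2004)

15. Guihéneuf, P.-A., "Discretizations of Isometries", arXiv:1510.00722 (2015)

16. Donev, A., Stillinger, F. H. and Torquato, S., "Configurational Entropy of Binary Hard-Disk Glasses: Nonexistence of an Ideal Glass Transition", J. Chem. Phys. **127** 124509 (2007)
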